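\documentclass{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sltwo}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\summ}{\mathop{{\sum}^{\star}}}

\begin{document}

\title[A short proof of simultaneous nonvanishing]{A short proof of the Das--Khan theorem on simultaneous nonvanishing of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and Khan evaluated the mean of $L(\thalf,f\otimes\chi)\overline{L(\thalf,\chi)}$ over the even primitive characters to a prime modulus $q$, where $f$ is a Hecke-Maass cusp form for $\sltwo$. We give a short proof of their formula, working directly with the Fourier expansion of $f$ and the Dirichlet series of $L(\thalf,\chi)$. With minor changes, the proof applies to every modulus.
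\end{abstract}
\maketitle

\section{Introduction}

A standard way to show that two $L$-functions are simultaneously non-zero somewhere in a family is to evaluate the mean of their product. Consider the central values $L(\thalf,f\otimes\chi)$ and $L(\thalf,\chi)$, where $f$ is a fixed Hecke-Maass cusp form and $\chi$ runs over primitive Dirichlet characters. Liu \cite{liu} evaluated such a mean with an additional average over the modulus. Das and Khan \cite{dk} succeeded for a single prime modulus $q$, with an error term $O(q^{7/8+\theta+\epsilon})$. Here $0\le\theta\le 7/64$ is any exponent for which the Hecke eigenvalues of $f$ satisfy
\begin{align}
\label{ram} \lambda_f(n)\ll n^{\theta+\epsilon}\qquad\text{for every }\epsilon>0.
\end{align}
Kim and Sarnak \cite{kimsar} showed that $|\lambda_f(p)|\le p^{7/64}+p^{-7/64}$ for all primes $p$, so $\theta=7/64$ is admissible.

Sun \cite{sun} later treated certain products of two primes, and stated the exponent $\frac78+\frac{3\theta}{8(1+\theta)}$ for prime moduli. Sono \cite{sono} and He \cite{he} considered other points of the critical strip, and He's paper contains a proof of Sun's exponent. The arguments of \cite{dk,sun,he} follow a common plan. Approximate functional equations turn the mean into several double sums. The hardest of these is cut into dyadic pieces, which are estimated in three ranges using Poisson summation, Voronoi summation, Wilton's bound and Weil's bound.

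Our aim is a simpler proof of the Das--Khan formula, which comes out in the following slightly sharper form.

\begin{thm}\label{mainthm}
If $f$ is a Hecke-Maass cusp form for $\sltwo$, even or odd, $q$ is prime and $\epsilon>0$, then
\begin{align}
\label{thmline} \summ_{\substack{\chi\bmod q\\ \chi(-1)=1}} L(\thalf,f\otimes\chi)\overline{L(\thalf,\chi)}=\frac{q-2}{2}L(1,f)+O_{f,\epsilon}\big(q^{\frac78+\frac{\theta}{2}+\epsilon}\big),
\end{align}
the sum being over primitive characters.
\end{thm}

\noindent The exponent of Sun and He also follows, on adding the Rankin--Selberg bound (Remark \ref{sunhe}). Das and Khan expected an extension to all moduli, and our argument supplies one at little cost.

\begin{thm}\label{allq}
For an arbitrary positive integer $q$, the left hand side of \eqref{thmline} equals
\begin{align}
\label{allqline} \frac{\varphi^\star(q)}{2}L(1,f)\prod_{p\mid q}\Big(1-\frac{\lambda_f(p)}{p}+\frac1{p^2}\Big)+O_{f,\epsilon}\big(q^{\frac78+\frac{\theta}{2}+\epsilon}\big),
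\end{align}
where $\varphi^\star(q)$ is the number of primitive characters modulo $q$.
\end{thm}

\noindent We have $L(1,f)\ne0$ by \cite{js}, and $\varphi^\star(q)\gg q^{1-\epsilon}$ if $q\not\equiv2\bmod 4$. By the Kim--Sarnak bound each factor of the product in \eqref{allqline} is at least $(1-2^{-1/2})^2$, so the product is $\gg q^{-\epsilon}$. This gives

\begin{cor}
If $q\not\equiv 2\bmod 4$ is sufficiently large in terms of $f$, then $L(\thalf,f\otimes\chi)L(\thalf,\chi)\neq0$ for some even primitive character $\chi$ modulo $q$.
\end{cor}

\noindent For even $f$, simultaneous nonvanishing to all such moduli also follows from the work of Tang and Wu \cite{tw} on the harder mean of $L(\thalf,f\otimes\chi)\overline{L(\thalf,\chi)}^2$.

The idea of the proof is to leave $L(\thalf,\chi)$ as its conditionally convergent Dirichlet series. The left hand side of \eqref{thmline} is then exactly
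\begin{align}
\label{series} \sum_{m\ge1}\frac{A(m)}{\sqrt m},\qquad\text{where}\qquad A(m)=\summ_{\substack{\chi\bmod q\\ \chi(-1)=1}}L(\thalf,f\otimes\chi)\overline{\chi}(m).
\end{align}
Because cusp forms are bounded, all partial sums of $A(m)$ are $O(q\log^2q)$. Hence the series can be truncated at a small power of $q$, and the remaining first moments $A(m)$ can be evaluated one at a time. There are no cross terms, partitions of unity, summation formulae or contour shifts, and the functional equation of $L(s,\chi)$ is not needed. Apart from \eqref{ram}, the only deep input is Weil's bound, which the earlier proofs also use.

The individual tools are classical. Lemma \ref{period} is a form of the Birch--Stevens formula; see \cite{nord} for its use with twisted first moments, and \cite{dhkl} for related averages of modular symbols. Lemma \ref{long} is the P\'olya--Vinogradov argument. Lemma \ref{short} is a standard kind of first moment estimate (compare \cite{lrs,bfkmms}), in which splitting an integral does the job of an unbalanced approximate functional equation. Our estimates also have counterparts in \cite[Section 3.3]{dk}: \eqref{small}, \eqref{tail} and \eqref{large} correspond to Cases I, II and III there. The simplification comes from applying them to the exact expression \eqref{series}, where each takes a few lines and no other terms arise.

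\section{Preliminaries}

Until Section \ref{general}, $q\ge5$ is prime. A star restricts a sum to primitive characters or to reduced residues. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $\overline a$ for an inverse of $a$ modulo $q$. Fix $0<\epsilon\le1/8$, allow implied constants to depend on $f$ and $\epsilon$, and put
\begin{align*}
\kappa=\thalf+\theta+\epsilon,\qquad \rho(n)=\frac{\lambda_f(|n|)}{\sqrt{|n|}}\quad(n\neq0).
\end{align*}
Thus $\frac12<\kappa<\frac34$ and $\rho(n)\ll|n|^{\kappa-1}$. For primitive $\chi$, $L(s,f\otimes\chi)$ is the entire function given by $\sum_{n\ge1}\lambda_f(n)\chi(n)n^{-s}$ when $\Re(s)$ is large.

\subsection{Character sums}
Let $\Delta(c)=\summ_{\chi\bmod q}\chi(c)$. By orthogonality, $\Delta(c)=q-2$ if $c\equiv1\bmod q$, and $|\Delta(c)|\le1$ otherwise. In particular,
\begin{align}
\label{mass} \frac1q\summ_{c\bmod q}|\Delta(c)|\le2.
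\end{align}

\begin{lem}\label{ortho}
For all integers $m$ and $n$,
\begin{align*}
\summ_{\chi\bmod q}\chi(n)\overline\chi(m)=\frac1q\summ_{c\bmod q}\Delta(c)\summ_{a\bmod q}e\Big(\frac{an-acm}{q}\Big).
\end{align*}
\end{lem}
\begin{proof}
For primitive $\chi$ and every $n$ we have $\tau(\overline\chi)\chi(n)=\summ_a\overline\chi(a)e(an/q)$, where the Gauss sum satisfies $|\tau(\overline\chi)|^2=q$ \cite[Chapter 9]{dav}. Multiply this by the conjugate identity $\overline{\tau(\overline\chi)}\,\overline\chi(m)=\summ_b\chi(b)e(-bm/q)$, substitute $b=ac$, and sum over $\chi$.
\end{proof}

We also use Weil's bound \cite[Corollary 11.12]{ik}. For any modulus $q$, with $d(q)$ divisors, it gives
\begin{align}
\label{weil} |S(m,n;q)|=\bigg|\summ_{a\bmod q}e\Big(\frac{ma+n\overline a}{q}\Big)\bigg|\le d(q)\sqrt q\qquad\text{if }(m,q)=1.
\end{align}

\subsection{The Fourier expansion}
Let $\delta=0$ if $f$ is even and $\delta=1$ if $f$ is odd. The Laplace eigenvalue of $f$ is $\frac14+T^2$ with $T$ real, and after scaling (see \cite{iwaniec})
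\begin{align*}
f(x+iy)=\sqrt y\sum_{n\ne0}\operatorname{sgn}(n)^\delta\lambda_f(|n|)K_{iT}(2\pi|n|y)e(nx).
\end{align*}
Put $W(y)=Cy^{1/2+\delta}K_{iT}(2\pi y)$. For $s>0$ the integral $\int_0^\infty K_{iT}(2\pi y)y^{s-1}dy=\frac14\pi^{-s}|\Gamma(\frac{s+iT}2)|^2$ is non-zero, so we may choose the constant $C$ to have
\begin{align}
\label{W} \int_0^\infty W(y)\frac{dy}y=1,\qquad W(y)\ll\min(y^{1/4},e^{-y}).
\end{align}
The estimate holds because $K_{iT}(y)\ll\log(2/y)$ for $y\le1$ and $K_{iT}(y)\ll e^{-y}$ for $y\ge1$. To treat both parities together, define
\begin{align}
\label{F} F(x+iy)=\sum_{n\ne0}\rho(n)W(|n|y)e(nx).
\end{align}
This is a constant multiple of $f$ if $\delta=0$, and of $y\,\partial f/\partial x$ if $\delta=1$.

\begin{lem}\label{modular}
We have $F(x+iy)\ll e^{-y}$ uniformly for real $x$ and $y>0$. For $(a,q)=1$,
\begin{align}
\label{flip} F\Big(\frac aq+iy\Big)=(-1)^\delta F\Big(-\frac{\overline a}q+\frac i{q^2y}\Big),
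\end{align}
and consequently
\begin{align}
\label{decay} F\Big(\frac aq+iy\Big)\ll\min\big(e^{-y},e^{-1/(q^2y)}\big).
\end{align}
\end{lem}
\begin{proof}
For $y\ge1$ the first claim is clear from \eqref{W} and \eqref{F}. For $y<1$ it holds because $|f|$ and $y|\nabla f|$ are $\sltwo$-invariant and decay at the cusp, and so are bounded. Invariance under the matrix $\left(\begin{smallmatrix}-\overline a&(a\overline a-1)/q\\ q&-a\end{smallmatrix}\right)$ says that
\begin{align*}
f\Big(\frac aq+w\Big)=f\Big(-\frac{\overline a}q-\frac1{q^2w}\Big)\qquad(\Im(w)>0).
\end{align*}
If $\delta=0$, set $w=iy$ to get \eqref{flip}. If $\delta=1$, first differentiate with respect to $\Re(w)$, noting that the derivative of $-1/(q^2w)$ at $w=iy$ is the real number $-1/(qy)^2$.
\end{proof}

\subsection{Sums of Fourier coefficients}
Let $d\ge1$ and $r$ be integers with $|r|\le d/2$. Since $|r+kd|\ge|k|d/2$ for $k\ne0$, we have for all $y>0$ the trivial bound
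\begin{align}
\label{trivial} d\sum_{k\ne0}\big|\rho(r+kd)W(|r+kd|y)\big|\ll d\sum_{k\ge1}(kd)^{\kappa-1}e^{-kdy/2}\ll y^{-\kappa},
\end{align}
by comparison with $\int_0^\infty t^{\kappa-1}e^{-ty/2}dt$. The next lemma is well known, and will identify the main term.

\begin{lem}\label{Lone}
For $M\ge1$ we have $\sum_{m\le M}\lambda_f(m)/m=L(1,f)+O(M^{-1/2}\log^22M)$.
\end{lem}
\begin{proof}
Let $x\ge1$. By Lemma \ref{modular} and the bound $\min(x,\|t\|^{-1})$ for a geometric sum,
\begin{align*}
\sum_{m\le x}\rho(m)W(my)=\int_0^1F(t+iy)\sum_{m\le x}e(-mt)\,dt\ll e^{-y}\log 2x.
\end{align*}
By \eqref{W} the left side is also $O(x^{5/4}y^{1/4})$. Integrating against $dy/y$, and using the latter bound for $y<x^{-5}$, gives $\sum_{m\le x}\rho(m)\ll\log^22x$. By partial summation, $\sum\lambda_f(m)m^{-s}$ converges to $L(s,f)$ for $\Re(s)>1/2$, and its tail at $s=1$ is as claimed.
\end{proof}

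\section{Proof of Theorem \ref{mainthm}}

\subsection{An integral for $A(m)$}
For $m\ge1$ and $y>0$, let
\begin{align}
\label{H1} H_m(y)&=\sum_{n\ne0}\rho(n)W(|n|y)\summ_{\chi\bmod q}\chi(n)\overline\chi(m)\\
\label{H2} &=\frac1q\summ_{c\bmod q}\Delta(c)\summ_{a\bmod q}F\Big(\frac aq+iy\Big)e\Big(-\frac{acm}q\Big).
\end{align}
The two expressions agree by Lemma \ref{ortho}.

\begin{lem}\label{period}
We have $\displaystyle 2A(m)=\int_0^\infty H_m(y)\frac{dy}y$.
\end{lem}
\begin{proof}
For $\Re(s)>1$, integrating \eqref{H1} term by term gives
\begin{align*}
\int_0^\infty H_m(y)y^s\frac{dy}y=\int_0^\infty W(y)y^s\frac{dy}y\cdot\summ_{\chi\bmod q}(1+\chi(-1))L(\thalf+s,f\otimes\chi)\overline\chi(m).
\end{align*}
The left side is entire by \eqref{H2} and \eqref{decay}, and the right side is holomorphic for $\Re(s)>-1/4$ by \eqref{W}. Now set $s=0$.
\end{proof}

\subsection{Terms with large $m$}

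\begin{lem}\label{long}
Uniformly for $x\ge1$, we have $\sum_{m\le x}A(m)\ll q\log^2q$. Hence, for $M\ge1$,
\begin{align}
\label{tail} \sum_{m>M}\frac{A(m)}{\sqrt m}\ll\frac{q\log^2q}{\sqrt M}.
\end{align}
\end{lem}
\begin{proof}
By \eqref{decay} we have $\int_0^\infty|F(a/q+iy)|\,dy/y\ll\log q$. Insert \eqref{H2} in Lemma \ref{period} and sum the geometric series in $m$. Using \eqref{mass}, we get
\begin{align*}
\sum_{m\le x}A(m)\ll\frac{\log q}q\summ_{c\bmod q}|\Delta(c)|\summ_{a\bmod q}\Big\|\frac{ac}q\Big\|^{-1}\ll q\log^2q.
\end{align*}
Partial summation gives \eqref{tail}.
\end{proof}

\subsection{Terms with small $m$}

\begin{lem}\label{short}
For $1\le m\le\sqrt q$, we have $2A(m)=(q-2)\rho(m)+O(q^{1/4+\kappa})$.
\end{lem}
\begin{proof}
We estimate $H_m(y)$ in two ways. The inner sum of \eqref{H1} is $\Delta(n\overline m)$, which equals $q-2$ if $n\equiv m\bmod q$ and has modulus at most $1$ otherwise. Keep the term $n=m$, and bound the others by \eqref{trivial} with $(d,r)=(q,m)$ and $(d,r)=(1,0)$. This gives
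\begin{align}
\label{large} H_m(y)=(q-2)\rho(m)W(my)+O(y^{-\kappa}).
\end{align}
On the other hand, inserting \eqref{flip} and then \eqref{F} in \eqref{H2} gives
\begin{align*}
H_m(y)=\frac{(-1)^\delta}q\summ_{c\bmod q}\Delta(c)\sum_{n\ne0}\rho(n)W\Big(\frac{|n|}{q^2y}\Big)S(-cm,-n;q).
\end{align*}
So by \eqref{mass}, \eqref{weil}, and \eqref{trivial} with $(d,r)=(1,0)$,
\begin{align}
\label{small} H_m(y)\ll q^{1/2}(q^2y)^\kappa.
\end{align}
At $Y=q^{-1-1/(4\kappa)}$ we have $Y^{-\kappa}=q^{1/2}(q^2Y)^\kappa=q^{1/4+\kappa}$. Using \eqref{large} for $y\ge Y$ and \eqref{small} for $y<Y$ in Lemma \ref{period}, we find that
\begin{align*}
2A(m)=(q-2)\rho(m)\int_{mY}^\infty W(y)\frac{dy}y+O(q^{1/4+\kappa}).
\end{align*}
By \eqref{W} the integral is $1+O((mY)^{1/4})$. As $Y\le1/q$ and $\kappa<3/4$, replacing it by $1$ costs $O(qm^{\kappa-3/4}Y^{1/4})=O(q^{3/4})$, which is acceptable.
\end{proof}

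\subsection{Conclusion}
Split the series \eqref{series} at a point $1\le M\le\sqrt q$. By Lemmas \ref{long}, \ref{short} and \ref{Lone},
\begin{align}
\label{final} \sum_{m\ge1}\frac{A(m)}{\sqrt m}=\frac{q-2}2L(1,f)+O\Big(q^{1/4+\kappa}\sqrt M+\frac{q\log^2q}{\sqrt M}\Big).
\end{align}
With $M=q^{3/4-\kappa}$ the error is $O(q^{5/8+\kappa/2}\log^2q)=O(q^{7/8+\theta/2+\epsilon})$. This proves Theorem \ref{mainthm}. \qed

\begin{rem}\label{sunhe}
The Rankin--Selberg bound $\sum_{n\le x}|\lambda_f(n)|^2\ll x$ (see \cite{iwaniec}), with Cauchy's inequality and partial summation, gives $\sum_{n\ne0}|\rho(n)W(|n|y)|\ll y^{-1/2}$. This replaces \eqref{small} by $H_m(y)\ll q^{3/2}y^{1/2}$. Taking $Y=q^{-3/(1+2\kappa)}$ then replaces $q^{1/4+\kappa}$ by $q^\eta$ in Lemma \ref{short} and in \eqref{final}, where $\eta=3\kappa/(1+2\kappa)$. The choice $M=q^{1-\eta}$ yields the error term $O(q^{\frac78+\frac{3\theta}{8(1+\theta)}+\epsilon})$ of \cite{sun,he}.
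\end{rem}

\section{Proof of Theorem \ref{allq}}\label{general}

Now let $q\ge5$ be any integer, and write $D=d(q)$. Lemmas \ref{ortho}, \ref{modular} and \ref{period} did not use primality. The other three lemmas change as follows.

\subsection{Terms with large $m$}
We have $\Delta(1)=\varphi^\star(q)$, and $\Delta(c)=0$ if $(c,q)>1$. For $(c,q)=1$, orthogonality and M\"obius inversion give $\Delta(c)=\sum_{d\mid(c-1,q)}\varphi(d)\mu(q/d)$. In all cases,
\begin{align}
\label{Deltagen} |\Delta(c)|\le\sum_{d\mid(c-1,q)}d.
\end{align}
So \eqref{mass} holds with $D$ in place of $2$, and Lemma \ref{long} holds with an extra factor $D$.

\subsection{Terms with small $m$}
If $(m,q)>1$ then $A(m)=0$. Let $(m,q)=1$ and $m\le\sqrt q$. The bound \eqref{small} holds with an extra factor $D^2$. By \eqref{Deltagen}, the terms $n\ne m$ of \eqref{H1} contribute at most
\begin{align*}
\sum_{d\mid q}d\sum_{\substack{n\equiv m\bmod d\\ n\ne0,m}}|\rho(n)W(|n|y)|\ll D(y^{-\kappa}+me^{-y}).
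\end{align*}
To see this, write $n=r+kd$ with $-d/2<r\le d/2$ and apply \eqref{trivial} to the terms $k\ne0$. The term $k=0$ is excluded if $d\ge2m$, since then $r=m$, and otherwise it contributes $O(de^{-y})=O(me^{-y})$. As $\int_Y^\infty me^{-y}\,dy/y\ll\sqrt q\log q$, the proof of Lemma \ref{short} gives
\begin{align*}
2A(m)=\varphi^\star(q)\rho(m)+O(D^2q^{1/4+\kappa}).
\end{align*}

\subsection{The main term}
By M\"obius inversion,
\begin{align*}
\int_0^1\bigg|\sum_{\substack{m\le x\\(m,q)=1}}e(-mt)\bigg|dt\le\sum_{d\mid q}\int_0^1\bigg|\sum_{k\le x/d}e(-kdt)\bigg|dt\ll D\log2x.
\end{align*}
The proof of Lemma \ref{Lone}, together with the Euler product of $L(s,f)$, therefore gives
\begin{align*}
\sum_{\substack{m\le M\\(m,q)=1}}\frac{\lambda_f(m)}m=L(1,f)\prod_{p\mid q}\Big(1-\frac{\lambda_f(p)}p+\frac1{p^2}\Big)+O\Big(\frac{D\log^22M}{\sqrt M}\Big).
\end{align*}
Thus \eqref{final} holds with the main term of \eqref{allqline} and with its error multiplied by $D^2\ll q^{\epsilon/4}$. Taking $M=q^{3/4-\kappa}$ again proves Theorem \ref{allq}. \qed

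\begin{thebibliography}{99}

\bibitem{bfkmms} V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel, D. Mili\'cevi\'c and W. Sawin, \emph{The second moment theory of families of $L$-functions}, arXiv:1804.01450.

\bibitem{dk} S. Das and R. Khan, \emph{Simultaneous nonvanishing of Dirichlet $L$-functions and twists of Hecke-Maass $L$-functions}, arXiv:1411.4545.

\bibitem{dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{dhkl} N. Diamantis, J. Hoffstein, M. K{\i}ral and M. Lee, \emph{Additive twists and a conjecture by Mazur, Rubin and Stein}, arXiv:1807.02506.

\bibitem{he} X. He, \emph{On an error term for the first moment of twisted $L$-functions}, arXiv:2201.10891.

\bibitem{iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Graduate Studies in Mathematics 53, Amer. Math. Soc., 2002.

\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Colloquium Publications 53, Amer. Math. Soc., 2004.

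\bibitem{js} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$}, Invent. Math. \textbf{38} (1976), 1--16.

\bibitem{kimsar} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{liu} S.-C. Liu, \emph{Simultaneous nonvanishing of automorphic $L$-functions}, J. Number Theory \textbf{147} (2015).

\bibitem{lrs} W. Luo, Z. Rudnick and P. Sarnak, \emph{On Selberg's eigenvalue conjecture}, Geom. Funct. Anal. \textbf{5} (1995), 387--401.

\bibitem{nord} A. C. Nordentoft, \emph{A note on additive twists, reciprocity laws and quantum modular forms}, arXiv:1909.09665.

\bibitem{sono} K. Sono, \emph{Simultaneous nonvanishing of Dirichlet $L$-functions and twists of Hecke--Maass $L$-functions in the critical strip}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 1131--1157.

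\bibitem{sun} Q. Sun, \emph{A note on simultaneous nonvanishing of Dirichlet $L$-functions and twists of Hecke-Maass $L$-functions}, arXiv:1609.03091.

\bibitem{tw} Z. Tang and X. Wu, \emph{Mixed moments of twisted $L$-functions}, arXiv:2512.09203.

\end{thebibliography}

\end{document}
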